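\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{times}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sit}[thm]{Situation}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\begin{document}

\title{Lifting Non-proper Tropical Intersections without Compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

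\begin{abstract}
Let $X$ be a subvariety of an algebraic torus $T$ in characteristic zero, and let $X'$ be a coset of a subtorus $H$ of complementary dimension. When $\trop(X)$ and $\trop(X')$ meet non-properly, the known lifting theorems recover the stable intersection number only in a compactification of $T$, and $X\cap X'$ may be empty. We prove that, for an indecomposable pair $(X,H)$, all but a fraction $O(\ell^{-1/\dim H+\epsilon})$ of this number comes from transverse points of $X\cap X'$ in $T$ itself. Here $\ell$ is the length of the shortest nonzero character that is trivial on $H$, and the constant depends only on $\dim T$, $\deg X$ and $\epsilon$. We give a version for intersections of positive dimension, and in residue characteristic zero a version which locates the tropicalizations of the points. As a result, an irreducible sparse polynomial system whose exponents satisfy no short linear relation has asymptotically as many simple solutions as its mixed volume, for every choice of nonzero coefficients.
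\end{abstract}

\section{Introduction}
Let $K$ be an algebraically closed non-archimedean field of characteristic zero and let $T=\Gm^n$. Two subvarieties $X,X'\subseteq T$ of complementary dimensions have a stable intersection $\trop(X)\cdot\trop(X')$, which is a finite weighted subset of $\R^n$. Its degree is the number of points in which $X$ meets a general translate of $X'$. The lifting problem asks how much of it comes from $X\cap X'$ itself. For intersections of hypersurfaces this goes back to Bernstein \cite{Ber}, who showed that the mixed volume counts the solutions of a polynomial system with general coefficients, and described the coefficients for which the count drops.

Osserman and Payne \cite{OP} showed that the stable intersection lifts wherever the tropicalizations meet in the expected dimension. In the non-proper case there are results for one connected component $C$ of $\trop(X)\cap\trop(X')$ at a time. Rabinoff \cite{Rab} and Osserman and Rabinoff \cite{OR} identified the stable multiplicity of $C$ with the number of points of $\overline X\cap\overline X'$ over $\overline C$ in a toric compactification, provided that this number is finite. He \cite{He} removed the finiteness assumption by using the refined intersection product, and treated intersections of positive dimension. Morrison \cite{Mor} found constraints on the position of the points for plane curves.

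These results on non-proper intersections do not guarantee a single point of $X\cap X'$. The whole intersection number can be carried by the toric boundary, as it is for two parallel lines, or by components of excess dimension. An existence theorem inside the torus was proved by Dill and Gallinaro \cite[Theorem 1.1]{DG}, building on \cite{Gal}. For a subtorus $S$, write $X/S$ for the closure of the image of $X$ in $T/S$. They assume that $X$ is \emph{geometrically non-degenerate}, which means that $\dim X/S=\min\{\dim X,\dim T/S\}$ for all $S$. They show that $X$ then meets every coset of every subtorus $H$ with $\dim X+\dim H\geq n$, unless $H$ lies in one of finitely many proper subtori.

In this paper we count the points, and we allow $X$ to be degenerate. We call the pair $(X,H)$ \emph{indecomposable} if for every subtorus $S$
\begin{equation}\label{indec}
\dim X/S<\min\{\dim X,\dim T/S\}\quad\Longrightarrow\quad \dim X/S+\dim H/S>\dim T/S .
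\end{equation}
Informally, no proper part of the equations of $X$ forms a square system on $H$ by itself. The condition is modeled on the perfect rotundity of Bays and Kirby \cite{BK}. It is vacuous when $X$ is non-degenerate. Let $\ell(H)$ be the least length of a nonzero character of $T$ that is trivial on $H$, and let $X\cdot H$ be the degree of $\trop(X)\cdot\trop(H)$.

\begin{thm}\label{intro main}
For all $n$, $D$ and $\epsilon>0$ there is a constant $c$ with the following property. Let $H\subset T$ be a subtorus of dimension $d$ with $0<d<n$, and let $X\subset T$ be an irreducible subvariety of dimension $n-d$ and degree at most $D$. If $(X,H)$ is indecomposable, then for every $t\in T$ the number of transverse points of $X\cap tH$ is at least
$$\big(1-c\,\ell(H)^{-1/d+\epsilon}\big)\,X\cdot H .$$
\end{thm}

The number of transverse points never exceeds $X\cdot H$, so this is an asymptotic formula. Nothing is assumed to be general, and $c$ does not depend on the coefficients of $X$ or on $t$. Theorem \ref{intro main} is restated and proved as Theorem \ref{main}, and Theorem \ref{higher} extends it to $\dim X+\dim H>n$. These statements contain the theorem of Dill and Gallinaro. Combining them with \cite{OR,He} and \cite{OP} we get:

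\begin{thm}\label{intro lifting}
Let $X$ and $H$ have the dimensions and degree above. There is a constant $c=c(n,D,\epsilon)$ such that the following hold for every $t\in T$.

$\mathrm{(1)}$ For a connected component $C$ of $\trop(X)\cap\trop(tH)$, let $m(C)$ be its stable multiplicity and $\nu(C)$ the number of transverse points of $X\cap tH$ that tropicalize to $C$. If $(X,H)$ is indecomposable, then
$$\sum_C|m(C)-\nu(C)|\leq c\,\ell(H)^{-1/d+\epsilon}\,X\cdot H .$$

$\mathrm{(2)}$ For $u\in\R^n$, let $m(u)$ be its stable multiplicity and $i(u)$ the number of isolated points of $X\cap tH$ that tropicalize to $u$, counted with multiplicities. If $K$ has residue characteristic zero, then
$$\sum_u|m(u)-i(u)|\leq c\,\ell(H)^{-1/d+\epsilon}\deg H .$$
\end{thm}

Degenerate varieties arise already from square polynomial systems, where $X$ is a product of hyperplanes, one for each equation. Call finite sets $A_1,\dots,A_d\subset\Z^d$ containing $0$ an \emph{irreducible tuple} if together they span $\R^d$, and any $k$ of them with $0<k<d$ span a space of dimension greater than $k$.

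\begin{thm}\label{intro bernstein}
Let $A_1,\dots,A_d$ be an irreducible tuple with $3\leq\#A_i\leq s$. List the nonzero points of $A_1,\dots,A_d$ one set after another, and let $\ell$ be the least length of a nontrivial integer linear relation among the listed vectors. Then for all nonzero coefficients $c_{ia}\in K$ the system
$$\sum_{a\in A_i}c_{ia}x^a=0,\qquad i=1,\dots,d,$$
has at least $(1-c\,\ell^{-1/d+\epsilon})\,\mathrm{MV}(A_1,\dots,A_d)$ simple solutions in $(K^*)^d$, where $c=c(d,s,\epsilon)$.
\end{thm}

Example \ref{examples} shows that the indecomposability, the dependence on $\ell$ and the assumption on the characteristic are all needed, and that points really can be lost. For decomposable pairs we only bound the loss by $c\,\ell(H)^{-1/d+\epsilon}\deg H$, and $\deg H$ can be much larger than $X\cdot H$. We do not compute $c$, and we do not know the best exponent.

As in \cite{OR,He}, the proof moves a general translate of $H$ back along one-parameter subgroups. The new part is to bound what is lost on the way. In Section 4 we show that each lost point converges, at a rate independent of $H$, to an unlikely intersection point in one of finitely many quotients of $T$. Such points are few. We count them by the method of Pila and Zannier \cite{PZ}, as developed for atypical intersections in \cite{HP}; see \cite{Yao} for a related count in one variable. The loss is then bounded by the number of zeros of a few functions $\chi-b$, where $\chi$ is a short character of $H$. These zeros are few compared with $X\cdot H$ only if the one-parameter subgroups are well chosen and well ordered. Section 3 makes this choice. For related bounds on common zeros along curves, and on multiple roots of sparse polynomials with fixed coefficients, see \cite{CZ} and \cite{ASZ}.

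\subsection*{Notations}
Let $M$ and $N$ be the lattices of characters and cocharacters of $T$, both identified with the Euclidean lattice $\Z^n$. For a field $F$ put $N_F=N\otimes F$ and $M_F=M\otimes F$. For a subtorus $S$, let $L_S$ be the span of its cocharacters, over whichever field is in use. Let $S^\perp\subseteq M$ be the lattice of characters trivial on $S$, and let $\det S\geq1$ be the covolume of the cocharacter lattice of $S$, which is also that of $S^\perp$. For each $S$ we fix coordinates on $T/S$. The degree of a closed subset of $T$ is the sum of the degrees of its components in $\mathbb P^n$, and $\dim\emptyset=-\infty$.

A number or an object is \emph{bounded} if it lies in a finite set depending only on $n$ and $D$. We write $a\ll b$ if $a\leq cb$ with $c$ depending only on $n$, $D$ and $\epsilon$. We assume that $0<\epsilon<1/n$. By constructibility in families, the usual operations on closed sets of bounded degree yield sets of bounded degree. These include images under bounded homomorphisms, loci of fibers of given dimension, and loci of non-transversality to the cosets of an arbitrary subtorus.

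Let $\dim X+\dim H=n$. A point of $X\cap tH$ is \emph{transverse} if $X\to T/H$ is \'etale there. Until Section 7 we take $X\cdot H$ to be the degree of $X\to T/H$, and zero if this map is not dominant. Lemma \ref{components} confirms that this is the degree of the stable intersection. The statements of Sections 5 and 6 involve no valuation. By the Lefschetz principle it is enough to prove them over $\C$, and we work over $\C$ in Sections 2--6.

\section{Preliminaries}

\subsection{Tropical fans}
Here tropicalizations are taken for the trivial valuation. Irreducible subvarieties of degree at most $D$ have finitely many Gr\"obner fans and bounded multiplicities, hence finitely many tropicalizations (see \cite[Chapters 2 and 3]{MS}). We fix a smooth projective fan $\Delta$ of which all of them are subfans. For $\sigma\in\Delta$ let $T_\sigma$ be the subtorus spanned by $\sigma$, so that the corresponding orbit of the toric variety is $T/T_\sigma$. Let $X_\sigma$ be the intersection of $\overline X$ with this orbit. By \cite{Tev},
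\begin{equation}\label{boundary dim}
\dim X_\sigma\leq\dim X-\dim\sigma .
\end{equation}

Let $k=\dim X\geq 1$. For a maximal cone $\sigma$ of $\trop(X)$, let $e_\sigma\in\bigwedge^kN$ be the wedge of a lattice basis of its span. For $\alpha\in\bigwedge^kM_\C$ put $\|\alpha\|_X=\max_\sigma|\langle\alpha,e_\sigma\rangle|$. Let $\chi_1,\dots,\chi_k\in M$ and $\alpha=\chi_1\wedge\dots\wedge\chi_k$. By \cite{ST}, the degree of $(\chi_1,\dots,\chi_k)\colon X\to\Gm^k$ is the sum of $\mathrm{mult}(\sigma)|\langle\alpha,e_\sigma\rangle|$ over the cones whose image contains any given general point of $\R^k$. Hence
\begin{equation}\label{degree norm}
\|\alpha\|_X\leq\deg\big((\chi_1,\dots,\chi_k)|_X\big)\ll\|\alpha\|_X .
\end{equation}

Let $F=\C(X)$ and let $w\in X(F)$ be the generic point. The map $\partial\mapsto\partial\log w=(\partial w_i/w_i)_i$ identifies $\mathrm{Der}(F/\C)$ with a subspace $\Theta\subseteq N_F$ of dimension $k$. The next lemma is a standard consequence of mixed Hodge theory.

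\begin{lem}\label{span}
An element $\alpha\in\bigwedge^kM_\C$ vanishes on $\bigwedge^k\Theta$ if and only if $\|\alpha\|_X=0$.
\end{lem}
\begin{proof}
Take a resolution of $\overline X$ on which the boundary is a simple normal crossings divisor. Regard $\alpha$ as an invariant form on $T$ and pull it back to a logarithmic form $\omega$. The first condition says that $\omega=0$.

Each boundary component gives a vector in $N$, namely the orders of the coordinates along it. The cones spanned by the vectors of components through a common point cover $\trop(X)$ (\cite[\S2]{HKT}). At a point on $k$ components, with vectors $v_1,\dots,v_k$, the iterated residue of $\omega$ is $\pm\langle\alpha,v_1\wedge\dots\wedge v_k\rangle$. So $\|\alpha\|_X=0$ if and only if all these residues vanish. This is the case if $\omega=0$.

For the converse we may assume that $\alpha$ is rational, since $\|\alpha\|_X=0$ is a rational linear condition. The class of $(2\pi i)^{-k}\omega$ on the complement of the boundary is then rational. It lies in $F^k$, and in $W_{2k-1}$ because the residues vanish. Since $F^k\cap\overline{F^k}\cap W_{2k-1}=0$, the class is zero. Logarithmic forms inject into cohomology (\cite[\S3.2]{Del}), so $\omega=0$.
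\end{proof}

\subsection{Ax's theorem}
We use the Ax--Schanuel theorem \cite{Ax} as follows. If $u$ is a nonconstant real analytic arc in $T(\C)$, and $S$ is the smallest subtorus with a coset containing it, then
\begin{equation}\label{ax schanuel}
\trdeg_\C\C(u,\log u)\geq\dim S+1 .
\end{equation}
We also need the main step of Ax's proof.

\begin{lem}[Ax]\label{ax}
Let $\mathcal F$ be a set of derivations of a field $F$ of characteristic zero, with field of constants $F_0$, and let $w\in T(F)$. Let $S$ be the smallest subtorus with $\partial\log w\in L_S$ for all $\partial\in\mathcal F$. Let $E\subseteq L_S$ be a subspace defined over $F_0$ which contains all these vectors. Then
$$E+\{\theta\log w\mid\theta\in\mathrm{Der}(F/F_0)\}=L_S\quad\text{in }N_F .$$
\end{lem}
\begin{proof}
Characters in $S^\perp$ take constant values at $w$, so the left side lies in $L_S$. After splitting $T$ we may assume that $S=T$. Then no nontrivial monomial in the $w_i$ lies in $F_0$, and $F_0$ is algebraically closed in $F$. By the residue lemma of \cite[\S2]{Ax}, the forms $dw_i/w_i\in\Omega_{F/F_0}$ are linearly independent over $F_0$.

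Let $a$ run over a basis of the annihilator of $E$ in $M_{F_0}$. The forms $\sum a_i\,dw_i/w_i$ are closed and vanish on $\mathcal F$, so their Lie derivatives along $\mathcal F$ are zero. A shortest $F$-linear relation among them, with one coefficient equal to $1$, would therefore have constant coefficients. So they are independent over $F$. This is the dual of the assertion.
\end{proof}

\subsection{Atypical intersections}
A component of the intersection of an irreducible variety with a coset is \emph{atypical} if its dimension is greater than expected. By a theorem of Zilber, Poizat, and Bombieri, Masser and Zannier, if the variety has bounded degree then every atypical component lies in a coset of a bounded proper subtorus (see \cite{BMZ} and \cite[Theorem 4.6]{Kir}). We can repeat this inside that coset until the component becomes typical. This gives:

\begin{thm}\label{weak zp}
There is a finite set $\mathcal W=\mathcal W(n,D)$ of subtori with the following property. Let $Y\subseteq T$ be closed of degree at most $D$, let $G$ be any subtorus, and let $Z$ be an irreducible component of the intersection of $Y$ with a coset of $G$. Then there are $S\in\mathcal W$ and an irreducible $Z'$ with $Z\subseteq Z'\subseteq Y$, contained in a coset of $S$, such that
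$$\dim Z'=\dim Z+\dim S-\dim(G\cap S).$$
\end{thm}

\subsection{Point counting}
The structure $\R_{\mathrm{an},\exp}$ is o-minimal, and its definable functions of one variable are piecewise analytic \cite{DM}. The principal logarithm $\mathrm{Log}\colon T(\C)\to\C^n$ is definable in it.

\begin{thm}[\cite{PW}]\label{pw}
For a definable family of subsets of $\R^k$ and $\epsilon>0$ there is a constant $c$ with the following property. A member of the family which contains no semialgebraic arc has at most $cR^\epsilon$ integer points of norm at most $R$, for all $R\geq1$.
\end{thm}

\section{The Choice of Perturbations}
Perturbing $H$ along a cocharacter makes the intersection points sweep out a curve. In this section we find a basis of cocharacters for which suitable coordinates have degree $\ll X\cdot H$ on these curves.

\begin{sit}\label{situation}
Let $H\subset T$ be a subtorus of dimension $d$ with $0<d<n$. Let $X\subset T$ be irreducible of dimension $k=n-d$ with $X\cdot H>0$, and let $U\subsetneq X$ be closed. Assume that $X$ and $U$ have degree at most $D$. Let $X^\circ$ be the set of points of $X\setminus U$ at which $X\to T/H$ is \'etale.
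\end{sit}

Let $\chi_1,\dots,\chi_k$ be a basis of $H^\perp$. For $\lambda\in N$ and $m\in M$ consider the map
$$\Phi_{\lambda,m}\colon X\times\Gm\to\Gm^{k+1},\qquad (w,s)\mapsto(\chi_1,\dots,\chi_k,m)\big(w/\lambda(s)\big).$$

\begin{prop}\label{basis}
In Situation \ref{situation} there is a bounded basis $\lambda_1,\dots,\lambda_n$ of $N$, with dual basis $m_1,\dots,m_n$, such that
$$\deg\Phi_{\lambda_i,m_j}\ll X\cdot H\qquad\text{for all }i\leq j .$$
\end{prop}

We deduce this from a statement over valued fields. The use of a valued ultrapower of $\C$ for such uniformities appears in \cite{DG}, and the first step below is related to the argument of \cite{DRY}.

Let $\mathcal K$ be a valued field, of any rank, whose valuation ring contains $\C$ and has residue field $\C$. For $F=\C(X)$ let $F'$ be the fraction field of $F\otimes_\C\mathcal K$. It carries the Gauss valuation, with $\val(\sum f_a\otimes b_a)=\min\val(b_a)$ when the $f_a$ are linearly independent over $\C$. Elements of $F$ are integral, and the residue field is $F$. The \emph{reduction} of a subspace of $N_{F'}$ is the image in $N_F$ of its integral vectors. It has the same dimension.

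\begin{lem}\label{triangular}
Let $X\subseteq T$ be any irreducible subvariety. Let $L\subseteq N_{\mathcal K}$ be a subspace with $L\oplus\Theta=N_{F'}$, and let $A$ be the projection onto $L$ along $\Theta$. Then there is a basis $(\lambda_i)$ of $N$, with dual basis $(m_j)$, such that $m_j(A\lambda_i)$ is integral for all $i\leq j$.
\end{lem}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. We first find a primitive $\lambda\in N$ such that $A\lambda$ is integral.

For a subtorus $S$ let $E_S\subseteq\Theta+L_S$ be the reduction of $L\cap(\Theta+L_S)$. Then
\begin{equation}\label{dim E}
\dim E_S=\dim(\Theta+L_S)-\dim\Theta .
\end{equation}
The space $\Theta+L_S$ is the preimage of the space $\Theta$ attached to $X/S$. Hence it is defined over $\C(X/S)$, and so is $E_S$. Choose a minimal $S\neq1$ such that $\mathcal F=E_S\cap\Theta$ lies in $L_S$. This is possible since $S=T$ has this property.

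Suppose that $\mathcal F\neq0$. Let $S'\subseteq S$ be the smallest subtorus with $\mathcal F\subseteq L_{S'}$. Then $S'\neq 1$ and $E_{S'}\cap\Theta\subseteq\mathcal F\subseteq L_{S'}$, so $S'=S$. Regard $\mathcal F$ as a set of derivations of $F$. They vanish on $\C(X/S)$, so $E_S\cap L_S$ is defined over their constants. Lemma \ref{ax} gives $L_S\subseteq E_S+\Theta$. By \eqref{dim E} the sum $E_S+\Theta$ is then direct, a contradiction.

Thus $E_S\oplus\Theta=\Theta+L_S$. It follows that the integral vectors of $\Theta+L_S$ are sums of integral vectors of $L$ and of $\Theta$. Take for $\lambda$ any primitive cocharacter of $S$, and put $z=A\lambda$.

Let $p$ be the quotient by $\lambda$. The image of $X$ in the quotient torus has the space $p\Theta$ attached to it. If $\lambda\in\Theta$, then $pL$ is complementary to $p\Theta$, and the corresponding projection sends $p\lambda'$ to $pA\lambda'$. We conclude by putting $\lambda_1=\lambda$ and lifting the basis given by induction.

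Now let $\lambda\notin\Theta$, so that $z$ spans $L\cap(\Theta+F'\lambda)$. For $\xi\in M_\C$ with $\xi(z)\neq0$, the space $p(L\cap\ker\xi)$ is complementary to $p\Theta$. The corresponding projection is
$$p\lambda'\longmapsto p\Big(A\lambda'-\frac{\xi(A\lambda')}{\xi(z)}\,z\Big).$$
Induction gives a basis of $N/\Z\lambda$ for each such $\xi$. There are only countably many bases, so one of them serves for a set of $\xi$ which spans $M_\C$. Lift it to $\lambda_2,\dots,\lambda_n$ and put $\lambda_1=\lambda$. Since $\xi(z)$ is integral, for $2\leq i\leq j$ the element
$$\xi(z)\,m_j(A\lambda_i)-\xi(A\lambda_i)\,m_j(z)$$
is integral for these $\xi$. By linearity it is integral for all $\xi\in M_F$. Choose $\xi\in M_F$ with $\xi(\Theta)=0$ and $\xi(\lambda)=1$. Then $\xi(z)=1$ and $\xi(A\lambda_i)=\xi(\lambda_i)\in F$. Hence $m_j(A\lambda_i)$ is integral.
\end{proof}

\begin{proof}[Proof of Proposition \ref{basis}]
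Let $\eta=\chi_1\wedge\dots\wedge\chi_k$, and let $\eta_{\lambda,m}\in\bigwedge^kM$ be the contraction of $\eta\wedge m$ with $\lambda$. By \eqref{degree norm}, applied to $X$ and to $X\times\Gm$, it is enough to achieve
\begin{equation}\label{goal}
\|\eta_{\lambda_i,m_j}\|_X\leq c\,\|\eta\|_X\qquad\text{for }i\leq j .
\end{equation}
This involves $X$ only through its tropicalization, so we may fix $X$. Enumerate the bases of $N$. If the claim fails, then for each $r$ there is a subtorus $H_r$ with $X\cdot H_r>0$ for which none of the first $r$ bases satisfies \eqref{goal} with $c=r$.

Let $\mathcal K$ be a non-principal ultrapower of $\C$, whose valuation ring consists of the classes of bounded sequences. The $H_r$ define $L\subset N_{\mathcal K}$ and $\eta\in\bigwedge^kM_{\mathcal K}$. Write a generator of $\bigwedge^k\Theta$ as $\tau=\sum f_a\tau_a$, where $\tau_a\in\bigwedge^kN_\C$ and the $f_a\in F$ are independent over $\C$. By Lemma \ref{span} the $\tau_a$ span the same space as the $e_\sigma$. Hence
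$$\val\langle\alpha,\tau\rangle=\min_\sigma\val\langle\alpha,e_\sigma\rangle\qquad\text{for all }\alpha\in\textstyle\bigwedge^kM_{\mathcal K}.$$
In particular $\langle\eta,\tau\rangle\neq0$, so $L$ is complementary to $\Theta$. Since $\lambda-A\lambda\in\Theta$ and $\eta$ annihilates $L$,
$$\langle\eta\wedge m,\tau\wedge\lambda\rangle=\langle\eta\wedge m,\tau\wedge A\lambda\rangle=\langle\eta,\tau\rangle\,m(A\lambda).$$
So the basis of Lemma \ref{triangular} satisfies \eqref{goal}, with a fixed $c$, for infinitely many $r$. This is a contradiction.
\end{proof}

\section{Degenerations of Intersection Points}
In this section we describe the intersection points that are lost when a coset of $H$ is specialized.

\begin{defn}
A closed subset $V\subseteq T/S$ is \emph{thin} (for $H$) if $\dim V+\dim H/S<\dim T/S$.
\end{defn}

\subsection{The rate of convergence}
In Situation \ref{situation} we define a closed set $V_S\subseteq T/S$ for each subtorus $S$. For the trivial subtorus put $V_1=X\setminus X^\circ$. For $S\neq1$, let $V_S$ be the closure of the set of points over which, for some $\sigma\in\Delta$ with $T_\sigma\subseteq S$, the fiber of $X_\sigma\to T/S$ has dimension greater than
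$$\dim S-\dim\sigma-\dim(H\cap S).$$
By \eqref{boundary dim} we then have $\dim V_S<k-\dim S+\dim(H\cap S)$. So every $V_S$ is thin. It has bounded degree when $S$ is bounded.

\begin{lem}\label{rate}
There are $\gamma>0$ and a finite set of subtori, depending only on $n$ and $D$, with the following property. In Situation \ref{situation}, let $t\in T(\C)$, and let $w$ and $y$ be $\C((\pi))$-points of $X$ and $tH$ with $w/y\equiv1\bmod\pi^e$, where $e\geq1$. Assume that $w$ does not specialize to a point of $X^\circ$. Then for some $S$ in the finite set, the image of $y$ in $T/S$ is congruent to a point of $V_S(\C)$ to order at least $\gamma e$.
\end{lem}
\begin{proof}
Enumerate the subtori, and suppose that for each $r$ there is a counterexample for the first $r$ subtori and $\gamma=1/r$. We pass to a non-principal ultraproduct and keep the same letters. Let $F_0\subset\mathcal L$ be the ultrapowers of $\C$ and $\C((\pi))$. The sets $\overline X$ and $X_\sigma$ have bounded degree, so they become varieties over $F_0$. The spaces $L_H$ become a subspace $L\subset N_{F_0}$.

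Consider the valuation ring $\mathcal O\subset\mathcal L$ and its maximal ideal $\mathfrak m$ given by
$$\mathcal O=\{f\mid j\ord f>-e\text{ for all integers }j\geq1\},\qquad
\mathfrak m=\{f\mid j\ord f\geq e\text{ for some integer }j\geq1\}.$$
Let $\partial=\pi\,d/d\pi$. If $f_0\in F_0$ is the constant term of $f$, then $\ord\partial f=\ord(f-f_0)\geq\ord f$. So $\partial$ acts on $\kappa=\mathcal O/\mathfrak m$, and its field of constants there is $F_0$. It is enough to find a subtorus $S$ such that the image of $y$ in $T/S$ is congruent modulo $\mathfrak m$ to an $F_0$-point of $V_S$. Indeed, this contradicts the choice of the $r$-th counterexample for some large $r$.

Since $\overline X$ is proper, $w$ reduces to a point $u\in X_\sigma(\kappa)$ for some $\sigma\in\Delta$. This point is the residue of the image of $w$ in $T/T_\sigma$, and also that of $y$. We have $\partial\log y\in L$. Hence $\partial\log u$ lies in the image of $L$.

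Suppose that $u$ is not constant. Let $S\supsetneq T_\sigma$ be the smallest subtorus such that the image of $u$ in $T/S$ is constant. Apply Lemma \ref{ax} in $T/T_\sigma$, with $E$ the image of $L\cap L_S$. The space $\{\theta\log u\mid\theta\in\mathrm{Der}(\kappa/F_0)\}$ has dimension $\trdeg_{F_0}F_0(u)$, and it meets $E$ in the nonzero vector $\partial\log u$. Therefore
$$\trdeg_{F_0}F_0(u)>\dim S-\dim\sigma-\dim(L\cap L_S).$$
The fiber of $X_\sigma\to T/S$ through $u$ is defined over $F_0$, so its dimension is at least this transcendence degree. Thus the image of $u$ lies in $V_S$.

Suppose that $u$ is constant. If $\sigma=0$, then $w$ specializes to $u$, so $u\in V_1$. If $\sigma\neq0$, put $S=T_\sigma$. The vector $\ord y=\ord w$ is nonzero and lies in $L\cap L_S$. So $\dim S-\dim\sigma-\dim(L\cap L_S)<0$, and $u\in V_S$.
\end{proof}

\subsection{The number of limit points}
In the next two lemmas $H$ is any subtorus of $T$.

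\begin{lem}\label{count}
Let $V\subset T$ be thin of degree at most $D$. Then there are sets $E_S\subseteq H/S$, indexed by bounded subtori $S$ with $H/S\neq T/S$, such that $\#E_S\ll\det(H/S)^\epsilon$ and every point of $V\cap H$ maps into some $E_S$.
\end{lem}
\begin{proof}
We use induction on $n$. We may assume that $V\neq\emptyset$, so that $H\neq T$. For $S\in\mathcal W$ let $V'_S\subseteq T/S$ be the closure of the set over which the fibers of $V$ have dimension at least
$$r_S=\max\{1,\dim S-\dim(H\cap S)\}.$$
Then $\dim V_S'\leq\dim V-r_S$, so $V'_S$ is thin, and it is empty for $S=1$. Points that map into some $V_S'$ are covered by induction. Let $V^\circ$ be the set of the remaining points of $V$. We show that $E_1=V^\circ\cap H$ has the required size.

By Minkowski's theorem there is a matrix $B$ whose rows lie in $H^\perp$, form a basis of $H^\perp\otimes\R$, and have length $\ll\det H$. We claim that $V^\circ$ contains no nonconstant analytic arc $u$ with $\trdeg_\C\C(B\log u)\leq1$.

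Suppose that $u$ is such an arc, and let $G$ be the smallest subtorus with a coset containing it. Then $\trdeg_\C\C(\log u)\leq\dim(H\cap G)+1$. Let $Z$ be a component of the intersection of $V$ with this coset that contains the arc. By \eqref{ax schanuel},
$$\dim Z\geq\max\{1,\dim G-\dim(H\cap G)\}.$$
Take $S$ and $Z'$ as in Theorem \ref{weak zp}. The minimality of $G$ gives $G\subseteq S$. So $\dim Z'=\dim Z+\dim S-\dim G\geq r_S$, and the arc maps into $V_S'$. This proves the claim.

Consider the set of pairs $(u,a)$, with $u\in V^\circ$ and $a$ a real vector, such that $B\,\mathrm{Log}\,u=2\pi i a$. It belongs to a definable family which depends only on $n$ and $D$. By the claim its fibers over $a$ are finite, so they have bounded size. By the claim and definable choice, its projection to the $a$-space contains no semialgebraic arc. A point of $V^\circ\cap H$ gives an integer vector $a$ of norm $\ll\det H$. Now Theorem \ref{pw} gives $\#E_1\ll(\det H)^\epsilon$.
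\end{proof}

\begin{lem}\label{moving count}
Let $V$ be as in Lemma \ref{count} and let $T'$ be a bounded subtorus. Then there are sets $E_S$ as in that lemma, with all $S\supseteq T'$, such that for general $t\in T'$ every point of $V\cap tH$ maps into some $E_S$.
\end{lem}
\begin{proof}
Let $G=HT'$. A component $Z$ of $V\cap G$ which does not dominate $G/H$ misses $tH$ for general $t$. If $Z$ dominates $G/H$, then $\dim Z\geq\dim G-\dim H$. By Theorem \ref{weak zp} there is $S\in\mathcal W$ such that $Z$ maps into the closure $V'\subseteq T/S$ of the set over which the fibers of $V$ have dimension at least
$$\dim G-\dim H+\dim S-\dim(G\cap S).$$
We have $\dim V'+\dim G/S\leq\dim V+\dim H-\dim S<\dim T/S$. So $V'$ is thin for $G$. As $T'\subseteq G$, the image of $V'$ in $T/ST'$ is also thin for $G$. In this quotient $G$ and $H$ have the same image, and Lemma \ref{count} applies.
\end{proof}

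\subsection{Short characters}
Let $T'$ be a subtorus and $\chi$ a character of $H$. Let $|\chi|_{T'}$ be the least norm of a form in $T'^\perp\otimes\R$ which agrees with $\chi$ on $L_H$, and $\infty$ if there is none.

\begin{prop}\label{characters}
In Situation \ref{situation}, let $T'$ be a bounded subtorus, and let $\ell(H)$ be sufficiently large in terms of $n$ and $D$. Then there is a finite list $\mathcal E$ of pairs $(\chi,b)$, where $\chi$ is a nontrivial character of $H$ and $b\in\C^*$, such that:

$\mathrm{(1)}$ $\sum_{(\chi,b)\in\mathcal E}|\chi|_{T'}\ll\ell(H)^{-1/d+\epsilon}$.

$\mathrm{(2)}$ For general $t\in T'$, and all $w$, $y=tx$ and $e$ as in Lemma \ref{rate}, some $(\chi,b)\in\mathcal E$ satisfies $\ord(\chi(x)-b)\geq\gamma e$.
\end{prop}
\begin{proof}
The limit point in Lemma \ref{rate} lies on the image of $tH$ and on one of boundedly many thin sets. Apply Lemma \ref{moving count} to each of these sets, in its own quotient torus. We get sets $E_S$, with $S\supseteq T'$ bounded and $H/S\neq T/S$, such that for some $S$ the image of $x$ in $H/S$ is congruent to a point of $E_S$ to order at least $\gamma e$.

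Since $\ell(H)$ is large, $H/S\neq1$. Minkowski's theorem for the nonzero lattice $(H/S)^\perp$ gives $\det(H/S)\gg\ell(H)$. The character lattice of $H/S$ has rank at most $d$ and covolume $1/\det(H/S)$. By the same theorem it contains a nonzero $\chi_S$ with $|\chi_S|_{T'}\ll\det(H/S)^{-1/d}$. Let $\mathcal E$ consist of the pairs $(\chi_S,\chi_S(u))$ with $u\in E_S$. Then (2) holds, and the sum in (1) is $\ll\sum_S\det(H/S)^{-1/d+\epsilon}\ll\ell(H)^{-1/d+\epsilon}$.
\end{proof}

\section{The Complementary Codimension Case}
We now restate and prove Theorem \ref{intro main}. Note that an indecomposable pair has $X\cdot H>0$, as one sees by taking $S=H$ in \eqref{indec}.

\begin{thm}\label{main}
In Situation \ref{situation} let $\nu(t)=\#(X^\circ\cap tH)$. For every $t\in T$ we have:

$\mathrm{(1)}$ $0\leq X\cdot H-\nu(t)\ll\ell(H)^{-1/d+\epsilon}\deg H$.

$\mathrm{(2)}$ If $(X,H)$ is indecomposable, then $X\cdot H-\nu(t)\ll\ell(H)^{-1/d+\epsilon}\,X\cdot H$.
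\end{thm}

We may enlarge $U$, at the cost of a bounded change in its degree. So we assume that $U$ contains, for each $S$ in the set $\mathcal W$ attached to $X$, the points at which the fiber of $X\to T/S$ has local dimension greater than $\dim X-\dim X/S$. Indecomposability is used only through the next lemma.

\begin{lem}\label{nonconstant}
Assume that $(X,H)$ is indecomposable, and let $T'$ be a subtorus not contained in $H$. Let $\mathcal Y$ be an irreducible component of $\{(x,t)\in H\times T'\mid xt\in X^\circ\}$. Then $\chi(x)$ is nonconstant on $\mathcal Y$ for every nontrivial character $\chi$ of $H$.
\end{lem}
\begin{proof}
Let $G=HT'$. The set in question is a torsor over $X^\circ\cap G$ under $H\cap T'$. So $\mathcal Y$ dominates a component $Z$ of $X\cap G$ which meets $X^\circ$, and $\dim Z=\dim G-d>0$.

Suppose that $\chi(x)$ is constant on $\mathcal Y$. Then the identity component $H_1$ of $\ker\chi$ contains that of $H\cap T'$. Hence $G_1=H_1T'$ has dimension $\dim G-1$, and $Z$ lies in a coset of $G_1$. Apply Theorem \ref{weak zp} to $Z$ and $G_1$. Since $Z\not\subseteq U$, we get a subtorus $S$ with
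$$\dim X-\dim X/S\geq\dim Z+\dim S-\dim(G_1\cap S).$$
In particular $\dim X/S<\dim X$. Substituting $\dim X=n-d$ and $\dim Z=\dim G_1+1-d$ gives
$$\dim X/S+\dim G_1/S+1\leq\dim T/S .$$
So $\dim X/S<\dim T/S$. As $\dim H/S\leq\dim G_1/S+1$, this contradicts \eqref{indec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $X^\circ\to T/H$ is \'etale. So $\nu\leq X\cdot H$, with equality at a general point. After translating $X$ and $U$ it is enough to estimate $\nu(1)$. Since $X\cdot H\leq D\deg H$, we may assume that $\ell(H)$ is large.

We first bound the loss along a path. Let $T'$ and $\mathcal E$ be as in Proposition \ref{characters}. Let $s\mapsto t(s)$ be a morphism to $T$ from a Zariski neighborhood $B$ of $1$ in $\mathbb A^1$, such that $t(1)$ is a general point of $T'$. The curve
$$\mathcal C=\{(x,s)\in H\times B\mid x\,t(s)\in X^\circ\}$$
is \'etale over $B$, and its fiber over $s$ has $\nu(t(s))$ points. Let $\overline{\mathcal C}$ be its smooth completion. For general $s$ we have
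$$\nu(t(s))-\nu(t(1))=\sum_P e_P,\qquad e_P=\ord_P(s-1),$$
where $P$ runs over the points of $\overline{\mathcal C}\setminus\mathcal C$ above $1$. At such a point the expansions $w=x\,t(s)$ and $y=x\,t(1)$ satisfy the hypotheses of Lemma \ref{rate} with $e=e_P$. Suppose that none of the functions $\chi(x)-b$ with $(\chi,b)\in\mathcal E$ vanishes on a whole component of $\mathcal C$. Then Proposition \ref{characters}(2) gives
\begin{equation}\label{loss}
\nu(t(s))-\nu(t(1))\leq\gamma^{-1}\sum_{(\chi,b)\in\mathcal E}\deg\chi(x),\qquad
\deg\chi(x)=\frac12\sum_{Q\in\overline{\mathcal C}}|\langle\chi,\ord_Qx\rangle| .
\end{equation}
The vectors $\ord_Qx$ lie in $L_H$. Hence, if $\chi$ agrees on $L_H$ with a real combination $\sum a_jm_j$ of characters of $T$, then
\begin{equation}\label{triangle}
\deg\chi(x)\leq\sum_j|a_j|\deg m_j(x).
\end{equation}

To prove (1), take $T'=1$ and let $t(s)$ be a general line in $\mathbb A^n$ with $t(1)=1$. For $(\chi,b)\in\mathcal E$, the set $\{(x,w)\in H\times X\mid\chi(x)=b\}$ has dimension $n-1$. So its image under $(x,w)\mapsto w/x$ meets the line in finitely many points, and \eqref{loss} applies. By B\'ezout's inequality each coordinate of $x$ has degree $\ll\deg H$ on $\overline{\mathcal C}$. Now (1) follows from \eqref{triangle} and Proposition \ref{characters}(1).

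To prove (2), take the basis of Proposition \ref{basis}. Let $T_i$ be the subtorus generated by $\lambda_1,\dots,\lambda_i$, and let $\nu_i$ be the general value of $\nu$ on $T_i$. Then $\nu_0=\nu(1)$ and $\nu_n=X\cdot H$. So it is enough to bound each $\nu_i-\nu_{i-1}$. This difference is zero if $T_i\subseteq H$.

Otherwise take $T'=T_{i-1}$ and $t(s)=t\lambda_i(s)$, with $t\in T_{i-1}$ general. Let $(\chi,b)\in\mathcal E$. By Lemma \ref{nonconstant}, the set of $(x,t')\in H\times T_i$ with $xt'\in X^\circ$ and $\chi(x)=b$ has dimension less than $i$. So its image in $T_i$ meets our path in finitely many points, and \eqref{loss} applies. Its left side is $\nu_i-\nu_{i-1}$.

The points of $\mathcal C$ where $m_j(x)$ takes a given general value yield distinct isolated points $(x\,t(s),s)$ of one fiber of $\Phi_{\lambda_i,m_j}$. The target of this map is smooth, so a fiber has at most $\deg\Phi_{\lambda_i,m_j}$ isolated points. By Proposition \ref{basis} we get $\deg m_j(x)\ll X\cdot H$ for $j\geq i$. These $m_j$ form a bounded basis of $T_{i-1}^\perp$. Hence \eqref{triangle} gives $\deg\chi(x)\ll|\chi|_{T_{i-1}}\,X\cdot H$. With \eqref{loss} and Proposition \ref{characters}(1) we conclude that
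$$\nu_i-\nu_{i-1}\ll\ell(H)^{-1/d+\epsilon}\,X\cdot H .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro bernstein}]
Let $T$ have one coordinate $w_{ia}$ for each $i$ and each $a\in A_i\setminus\{0\}$. Let $X\subset T$ be defined by the linear equations $c_{i0}+\sum_{a\neq0}c_{ia}w_{ia}=0$. The map $\varphi(x)=(x^a)_{i,a}$ is an isogeny from $\Gm^d$ onto a subtorus $H$ with $\ell(H)=\ell$. The simple solutions are the preimages of the transverse points of $X\cap H$. By \cite{Ber} the mixed volume equals $(\deg\varphi)\,X\cdot H$. It remains to check that $(X,H)$ is indecomposable.

For $I\subseteq\{1,\dots,d\}$ let $M_I\subseteq M$ be spanned by the coordinates $w_{ia}$ with $i\in I$. At a general point of $X$, the annihilator of $\Theta$ is spanned by the vectors $(c_{ia}w_{ia})_a\in M_{\{i\}}\otimes\C$. Up to scaling these are general and independent of each other. By Rado's theorem \cite{Rad}, their restrictions to a subtorus $S$ have rank
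$$\rho=\min_I\big(d-\#I+\rk M_I|_S\big).$$
We have $\dim X-\dim X/S=\dim S-\rho$ and $\dim T/S-\dim X/S=d-\rho$. Suppose that both are positive, and let $I$ attain the minimum. Then $I$ is proper and nonempty, so $\rk M_I|_H>\#I$. Therefore
$$\dim H/S=\rk S^\perp|_H\geq\rk M_I|_H-\rk M_I|_S>\#I-\rk M_I|_S=d-\rho ,$$
which is \eqref{indec}.
\end{proof}

\begin{ex}\label{examples}
(1) Consider $1+x^a+x^py^q=1+x^b+x^ry^s=0$, where the exponents are positive and $a,b$ are odd. The tuple is irreducible, and $\ell$ is large when $b/a$ and $s/q$ are large. The two tropical curves share a ray, and the corresponding initial forms share the root $x=-1$. By \cite{Ber} there are strictly fewer isolated solutions than the mixed volume. So an error term is needed.

(2) The system $1+x^a+y^a=2+x^a+y^a=0$ is irreducible, has mixed volume $a^2$, and has no solution. Here $\ell=\sqrt2$. So large exponents alone are not enough.

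(3) The system $x-1=x^b-1-y=0$ has mixed volume $1$, satisfies $\ell>b$, and has no solution in the torus. It is not irreducible.

(4) The system $1+x+y=1+x^q+y^q=0$ is irreducible, has mixed volume $q$, and satisfies $\ell>q$. In characteristic $p$, with $q$ a power of $p$, it has no isolated solution. For this system $\deg H=q^2$ while $X\cdot H=q$. So in characteristic zero part (1) of Theorem \ref{main} says nothing about it, while part (2) applies.
\end{ex}

\section{The Higher Dimensional Case}
In this section $\dim X+\dim H=n+r$ with $r>0$. Let $(X\cap tH)^\circ$ be the union of the components of $X\cap tH$ along which $X\to T/H$ is generically smooth. These components are generically reduced and have the expected dimension $r$.

\begin{thm}\label{higher}
Let $X$ be irreducible of degree at most $D$, let $0<d=\dim H<n$, and assume that $(X,H)$ is indecomposable. Let $\delta$ be the degree of the intersection of $X$ with a general coset of $H$. Then $\delta>0$, and for every $t\in T$
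$$\delta-\deg(X\cap tH)^\circ\ll\ell(H)^{-1/d+\epsilon}\,\delta .$$
\end{thm}
\begin{proof}
Let $Y$ be the intersection of $X$ with a very general linear space of codimension $r$. By Bertini's theorem $Y$ is irreducible of dimension $n-d$, and $Y\cdot H=\delta$.

Let $S$ be a subtorus. If the general fiber of $X\to X/S$ has dimension at least $r$, then $Y/S=X/S$. Otherwise $Y\to Y/S$ is generically finite. So $(Y,H)$ inherits \eqref{indec}, and in particular $\delta>0$.

Apply Theorem \ref{main}(2) to $Y$, with $U$ the set of points of $Y$ at which $X$ is singular. The map $X\to T/H$ is smooth at each of the points counted. So they are isolated points of a linear section of $(X\cap tH)^\circ$, and their number is at most its degree.
\end{proof}

The subtori with $\ell(H)$ below a given bound are those contained in one of finitely many proper subtori. Hence Theorems \ref{main} and \ref{higher} give the following extension of \cite[Theorem 1.1]{DG}.

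\begin{cor}
Given $n$ and $D$, there are finitely many proper subtori of $T$ with the following property. Let $H\neq1$ lie in none of them, and let $X$ be irreducible of degree at most $D$, with $\dim X+\dim H\geq n$ and $(X,H)$ indecomposable. Then $X$ meets every coset of $H$.
\end{cor}

\section{Lifting over Non-Archimedean Fields}
We return to the field $K$, which we may assume to be complete, and prove Theorem \ref{intro lifting}. After translating $X$ we may assume that $t=1$.

\begin{lem}\label{components}
We have $\nu(C)\leq m(C)$ for every connected component $C$ of $\trop(X)\cap\trop(H)$, and $\sum_Cm(C)=X\cdot H$.
\end{lem}
\begin{proof}
Choose a complete unimodular fan such that the recession cones of the cells of $\trop(X)$, of $\trop(H)$ and of their intersection are unions of its cones. In the associated toric variety, $\overline X$ and $\overline H$ meet the orbits properly. Apply Kleiman's transversality theorem on each orbit. For $t$ in a dense Zariski open subset of $T$, the intersection $\overline X\cap t\overline H$ then consists of $X\cdot H$ transverse points, all of them in $T$.

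Choose such a $t$ close to $1$ in the valuation topology. Then $\trop(tH)=\trop(H)$. By \cite[Theorem 6.4]{OR}, or \cite[Theorem 4.3]{He}, exactly $m(C)$ of these points lie over $C$. By the implicit function theorem the transverse points of $X\cap H$ move to distinct points of $X\cap tH$ with the same tropicalizations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro lifting}]
Part (1) follows from Lemma \ref{components} and Theorem \ref{main}(2).

For (2), let $u$ be a point with $m(u)>0$. The number of such points is bounded, because the Gr\"obner complex of $X$ has a bounded number of cells. After translating by a point of $H$ we may assume that $u=0$. Let $\sum a_jX_j$ be the cycle of the initial degeneration of $X$ at $0$. Then $\sum a_j\deg X_j\leq D$, and the star of $\trop(X)$ at $0$ is $\sum a_j\trop(X_j)$. Hence
$$m(0)=\sum_ja_j\,X_j\cdot H .$$

The residue field has characteristic zero. So we can apply Theorem \ref{main}(1) to each $X_j$ with $X_j\cdot H>0$, taking for $U$ its intersection with the other components. Each point counted is an isolated point, of multiplicity $a_j$, of the intersection of the initial degeneration with $H$. By the principle of continuity over valuation rings \cite[\S4]{OP}, the points of $X\cap H$ which specialize to it are isolated and have total multiplicity $a_j$. They tropicalize to $u$. Therefore
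$$m(u)-i(u)\ll\ell(H)^{-1/d+\epsilon}\deg H .$$

Finally, the isolated points of a fiber of $X\to T/H$ have total multiplicity at most $X\cdot H=\sum_um(u)$. Hence $\sum_u|m(u)-i(u)|\leq2\sum_u\max\{m(u)-i(u),0\}$, and (2) follows.
\end{proof}

\end{document}
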